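# Quenched coupled replicas have a first-order transition in three-dimensional plaquette models with no ideal glass transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overlap transition between coupled replicas is often read as a precursor of an ideal glass transition. Plaquette spin models have been proposed as counterexamples, through a duality for annealed replicas and through simulations for quenched ones. We treat the quenched problem rigorously. For a family of plaquette models in dimension d ≥ 3, including the square pyramid model, we prove that a replica coupled to a frozen equilibrium configuration has a first-order transition at every sufficiently low temperature T. The reference must be slightly colder than the replica, but the ratio of their temperatures may tend to one as T → 0. The overlap jumps from nearly zero to nearly one at a coupling asymptotic to Te^{−J/T}, while the uncoupled free energy is analytic at all T > 0. In two dimensions we show that such a jump is impossible at positive reference temperature, although it occurs for annealed replicas.

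---

Simulations of supercooled liquids find a first-order transition when a system is biased towards a copy of itself [1,2], as predicted by Franz and Parisi [3]. Garrahan [4] argued that this need not signal a singularity of the unbiased liquid. He found an exact duality for two *annealed* copies of the triangular plaquette model (TPM) [5,6], and placed on the self-dual curve a transition line that reaches zero coupling only at T = 0. Simulations confirmed the line and corrected its end point [7]. The construction relevant to glass theory is the *quenched* one, in which one copy is frozen. Ref. [4] assumed that it behaves similarly. Quenched transitions have since been seen numerically in the square pyramid model (SPyM), most clearly with a colder reference [8], and studied on Bethe lattices [9]. Here we prove that the quenched transition exists.

Theorems 1 and 2 below contain our results. With a colder reference, the assumption of Ref. [4] is correct at low temperature in three or more dimensions. For the TPM itself the large annealed jump does not survive quenching.

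The models have spins $s_x=\pm1$ on $\mathbb Z^d$ and energy
$$E(s)=-\frac J2\sum_n s_{n+F},\qquad s_A=\prod_{x\in A}s_x .$$
The plaquette $F=B\cup\{e_d\}$ is a pyramid, with base $\{0,e_1,\dots,e_{d-1}\}\subseteq B\subseteq\{0,1\}^{d-1}\times\{0\}$. For $d=2$ this is the TPM. For $d=3$ it is the tetrahedral model or the SPyM [7]. With free boundaries the plaquette variables are independent, so the free energy $-T\ln[2\cosh(J/2T)]$ is analytic.

Draw $s^0$ from equilibrium at temperature $T_0$ and freeze it. Give a second copy, at temperature $T$, the energy $E(s)-\varepsilon\sum_xs_xs^0_x$. Put
$$\beta=J/T,\quad h=\varepsilon/T,\quad c=(1+e^\beta)^{-1},\quad\theta=1-2c,\quad y=-\ln(1-c)\simeq e^{-\beta}.$$
In the variables $\sigma=ss^0$ the reference enters only through the signs $\xi_n=s^0_{n+F}$. These are independent, and negative with probability $c_0=(1+e^{J/T_0})^{-1}$. Boundary conditions do not affect the limiting free energy, so we work on a torus $\mathbb T$ of side $N$:
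$$Z(h)=2^{-N^d}\sum_\sigma e^{hM_{\mathbb T}}\prod_nw_n,\qquad w_n=1+\theta\xi_n\sigma_{n+F},\qquad M_X=\sum_{x\in X}\sigma_x .$$
The limit $f(h)=\lim N^{-d}\,\mathbb E\ln Z(h)$ is convex and self-averaging. The overlap is $q=f'(h)$.

**Theorem 1.** *Let $d\ge3$. For all sufficiently large $\beta$, and all $T_0\geq 0$ with*
$$J/T_0\ \ge\ \beta+110\,d\ln\beta,\tag{1}$$
*the following holds with $\delta=\beta^{-12d}$. There is $\bar h$ with $|\bar h/y-1|\le\delta$ such that*
$$0\le q\le\delta\quad(0<h<\bar h),\qquad q\ge1-\delta\quad(h>\bar h).$$
*The same is true for $d=2$ and $T_0=0$.*

Condition (1) includes $T_0=\lambda T$ for every fixed $\lambda<1$, and also allows $T_0/T\to1$. The transition line is $\bar\varepsilon\simeq Te^{-J/T}$. The disorder-free case $T_0=0$ contains the annealed problem, whose overlap field is this model with $e^\beta$ replaced by $\cosh(J/T)$ [7]. There the theorem gives $\bar\varepsilon\simeq2Te^{-J/T}$, as predicted in Ref. [4].

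**Theorem 2.** *Let $d=2$, $T>0$ and $0<T_0<\infty$. A jump of $q$ at $h>0$ has size at most $h$.*

The mechanism of Theorem 1 is a competition for one resource. Free defects gain $y$ per site and overlap gains $h$ per site, but a free defect flips a fractal set of spins and destroys the overlap there. An entropy inequality shows that every compromise, including an interface, costs free energy.

Disorder removes the duality, and no spin symmetry relates the two phases. The methods developed for random-field magnets [10,11] and their recent extension [12] use such a symmetry. We replace it by Shearer's inequality and convexity. We borrow coarse-grained contours from Kac-model theory [13], the multiscale bound on disorder from Ref. [14], and the pinning lemma from Ref. [15]. Theorem 2 is the Aizenman–Wehr argument [16] combined with a gauge transformation.

The results have limits. The equal-temperature case $T_0=T$ is not covered, since the reference defects then contribute more than $y$ per site. We prove nothing about the critical end point, and the constants are far from those of simulations.

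In summary, a three-dimensional model with short-range, disorder-free interactions can have a quenched overlap transition at arbitrarily weak coupling and yet have no thermodynamic singularity when uncoupled.

**Methods.**

*Conventions.* Constants depend only on $F$, and $\beta$ is large. We let $N\to\infty$ through powers of two at fixed $\beta$; "w.h.p." refers to this limit. Errors $o(N^d)$ in logarithms of partition sums are dropped, including the cost of cutting $\mathbb T$ open into a box. Distances use the maximum norm, $H$ denotes entropy, and $0\le h\le2y$ in the lemmas.

Put $\delta_1=\sqrt\delta$, choose powers of two
$$r_0\asymp\beta^{-2}/y,\qquad\ell\asymp\beta^2/y,\qquad L\asymp\ell/\delta_1,$$
and set $\kappa=\beta^3\delta_1L^{d-1}$. Under (1), $\beta c_0\le\delta^9y/2$. As $\beta\to\infty$, each of
$$\beta\ell L^{d-2},\quad\beta\delta_1L^{d-1},\quad y\ell\delta_1L^{d-1},\quad y^{1/3}L^{d-1},\quad y\delta L^d$$
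is $o(\kappa)$.

Tile space by *blocks* of side $L$, adjacent if they touch. We write $|V|$ for a number of sites, $\#V$ for a number of blocks, and $\mathcal N=\#\mathbb T$. Let $Q^*$ be the block $Q$ together with its neighbours, and define
$$\iota(Q)=\min_{i\in\{0,1\}}\ \max_{Q'\subset Q^*}|M_{Q'}/L^d-i| .$$
We use the isoperimetric inequality in a cube [17]: a subset and its complement, both of size at least $v$, share $\gtrsim v^{1-1/d}$ faces.

Identify finite sets with Laurent polynomials over $\mathbb F_2$, and let $P=\sum_{a\in F}X^a$. Then $P^{2^k-1}=\prod_{j<k}P(X^{2^j})$ has exactly $|F|^k$ terms. No multiple of $P$ is a monomial, and the ring has no zero divisors. Hence for finite $V\subset\mathbb Z^d$,
$$Z^0(V):=2^{-|V|}\sum_{\sigma_V}e^{hM_V}\prod_{n+F\subseteq V}w_n\ \ge1,\tag{2}$$
with equality at $h=0$. The inequality is Jensen's, since $\langle\sigma_x\rangle=0$ at $h=0$.

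*Decoupling.* A *plate* is a box with one side $\ell$ and the others at most $L$.

**Lemma 1.** *Let $Y$ be a plate or a block. For any spins outside $Y$ and any $\xi_n\in\{0,\pm1\}$, put*
$$z(h)=2^{-|Y|}\sum_{\sigma_Y}e^{hM_Y}\prod_{n+F\text{ meets }Y}w_n .$$
*Then $|\ln z(0)|=o(\kappa)$ and $\ln z(h)\ge-o(\kappa)$.*

Since deleted plaquettes ($\xi_n=0$) are allowed, such sets can be summed out one after another.

*Proof.* For a plate, first delete the plaquettes crossing its lateral sides, at cost $O(\beta\ell L^{d-2})$. Expanding the product gives $z(0)$ as a sum of terms $0$ or $\pm\theta^{|\tau|}$. Here $\tau$ runs over sets of plaquettes such that $P\tau$ vanishes in the slab of thickness $\ell$.

Split $\tau$ into its $\ell+1$ layers. The condition reads $P_0\tau_j+P_1\tau_{j-1}=0$, with $P_0,P_1\ne0$. So any one layer determines $\tau$, and a nonzero $\tau$ has no empty layer. Counting by the lightest layer,
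$$\sum_{\tau\ne0}\theta^{|\tau|}\le(\ell+1)\big[(1+\theta^\ell)^{L^{d-1}}-1\big]\le e^{-\beta^2/C}.$$

For $\langle\sigma_x\rangle$ at $h=0$ we instead need $P\tau=X^x$ in the slab. Again one layer determines $\tau$. On the longer side of $x$ the layers are all nonempty or all empty. The first case contributes at most $e^{-\beta^2/C}$, and the second occurs for at most one $\tau$.

If $x$ is at depth at least $2^k$, multiply the equation by $P^{2^k-1}$. All terms of $X^xP^{2^k-1}$ survive in $P(X^{2^k})\tau$, so $|\tau|\ge|F|^{k-1}\gtrsim2^{3k/2}$. Therefore $\sum_x|\langle\sigma_x\rangle|=O(y^{-2/3}L^{d-1})$, and Jensen's inequality bounds $z(h)/z(0)$ from below.

For a block, sum out its outer layer of thickness $\ell$, which consists of $3^d-1$ plates. Then use (2). ∎

*The Peierls estimate.* In this step $\xi\equiv1$, and $\zeta$ is the set of negative plaquettes, or defects. Let $R,U\subset\mathbb Z^d$ be finite and disjoint. Let $\bar R$ consist of the sites whose $\ell$-neighbourhood meets $R$, or meets both $U$ and $U^c$.

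**Lemma 2.** *There is $\gamma>0$ such that the following holds with $\chi=y^{\gamma/10}$. Let $0<t\le1$, and let $\Gamma$ be a set of blocks with $Q^*\subseteq R$. Summing over $\sigma$ equal to $+1$ outside $R\cup U$, with $\iota\ge t$ on $\Gamma$,*
$$\ln\sum_\sigma e^{-\beta|\zeta|-y\sum_R(1-\sigma_x)-y|U|}\le C\chi y|\bar R|-\frac{\#\Gamma}{C}\min\Big(\frac{ytL^d}{\beta},\ yr_0t^{1-1/d}L^{d-1}\Big).$$

The summand is the weight in $Z$, with field $0$ on $U$ and $y$ elsewhere. The gain per block is $\gtrsim\beta\kappa$ for $t=\delta_1$, and at least $\delta^4yL^d$ for $t=\delta^3$.

*Proof. (i) Conditioning.* Fix the magnetisations of all blocks in $R$. This costs $O(\ln L)$ per block.

Revealing $\sigma_{x'}$ lowers the mean of $\sum_{x\in R}\mathrm{Var}\,\sigma_x\le|R|$ by at least the mean of $\sum_{x\in R}\mathrm{Cov}(\sigma_x,\sigma_{x'})^2$. Choosing greedily, we find at most $\chi y|R|$ spins after whose revelation the mean sum of squared covariances is at most $|R|/\chi y$. By Markov's inequality we can fix their values, at cost $O(\chi y|R|)$, so that the conditioned law obeys
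$$\sum_{x,x'\in R}\mathrm{Cov}(\sigma_x,\sigma_{x'})^2\le3|R|/\chi y.\tag{3}$$
With $m_x=\langle\sigma_x\rangle$, minus the logarithm of the restricted sum is
$$\mathcal I=\beta\langle|\zeta|\rangle-H(\sigma)+y\sum_R(1-m_x)+y|U|.$$
We may assume $\mathcal I\le y|\bar R|$, as otherwise the lemma holds.

*(ii) Local costs.* For $b\in B$, order $\mathbb Z^d$ lexicographically, starting with $x_d$, and choose the signs of the other axes so that $b$ is the last point of $B$. A *row* is a level set of $x_d$. Label each plaquette by its apex $x$, which is its last site. Let $\zeta_x$ be its defect indicator and $p_x=\langle\zeta_x\rangle$. Let $\Theta_x$ denote all spins strictly between its first site and $x$.

Let $D_x$ be the mean relative entropy, with respect to Bernoulli$(c)$, of $\zeta_x$ given all spins before $x$. Define $D'_x$ likewise, given all spins after the first site. Put $g_x=(D_x+D'_x)/2y\ge0$. The chain rule, used in both directions, gives
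$$\mathcal I/y=\sum_x\big(g_x-m_x\mathbf 1_{U^c}(x)\big).\tag{4}$$
Convexity gives $p_x\le y(g_x+2)$. The terms of (4) outside $\bar R$ are nonnegative, so $\sum_{\bar R}p_x\le Cy|\bar R|$.

Let $\alpha_x$ be the least error probability for guessing $\sigma_x$ from $\Theta_x$. We claim
$$g_x\ge1-2\sqrt{\alpha_x}-C\sqrt y.\tag{5}$$
Let $I'$ indicate a wrong guess, and put $I=I'+\zeta_x \bmod 2$. Then $I$ is a function of the spins before $x$, and $I'$ of those after the first site. For any positive function $\omega$ of the conditioning spins, the variational formula for relative entropy gives
$$D_x\ge\langle\zeta_x\ln\omega\rangle+c\langle1-\omega\rangle,$$
and likewise for $D'_x$. Take $\omega=\lambda^{1-2I}$ and $\omega'=\lambda^{1-2I'}$. The logarithms cancel, leaving
$$yg_x\ge c\,[1-\lambda-(\alpha_x+p_x/2)/\lambda].$$
Optimising $\lambda$ proves (5), because $p_x\le3y$ if $g_x\le1$.

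*(iii) Overlap makes spins predictable.* Let $S=\sum_{j<k}2^j(e_d-F)$, so $|S|=|F|^k$. Solving the plaquette relations forward in the order gives, for $s\in S$,
$$\sigma_{x+s}=\sigma_x\,\phi_s(\Theta_x),$$
with a known sign $\phi_s$, unless there is a defect in $x+s-S$.

A sum of three independent uniform points of $F$, taken mod 2, has more than $|F|$ possible values. So a sum of four takes each value with probability at most some $\rho<1/|F|$. Comparing binary digits, four uniform points of $S$ satisfy $s_1-s_2=s_3-s_4$ with probability at most $\rho^k$. For small $\gamma$ we can thus choose $k$ with
$$|S|\le y^{-1+\gamma},\qquad\rho^k\le y^{1+\gamma}.$$
Note that $2^k\ll\ell$.

Put $\nu=\mathrm{sgn}(m)\mathbf 1_{U^c}$ and $u=\nu m$, and define
$$Y_x=|S|^{-1}\sum_{s\in S}\nu_{x+s}\sigma_{x+s},\qquad a_x=\langle Y_x\rangle .$$
Guess $\sigma_x$ by the sign of $\sum_s\nu_{x+s}\phi_s$. This succeeds if $Y_x>\chi/2$ and at most a fraction $\chi/4$ of the relations fail. Hence, when $a_x\ge\chi$,
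$$\alpha_x\le4\chi^{-2}\,\mathrm{Var}\,Y_x+\frac4{\chi|S|}\sum_{s,s'\in S}p_{x+s-s'} .$$
By (3) and Cauchy–Schwarz, $\sum_x\mathrm{Var}\,Y_x\le|R|(3\rho^k/\chi y)^{1/2}\lesssim\chi^4|R|$.

If the $\ell/2$-neighbourhood of $x$ lies in $U$, or outside $R\cup U$, then $g_x\ge a_x\in\{0,1\}$ directly. Over the other sites with $a_x\ge\chi$, the $\alpha_x$ sum to $O(\chi^2|\bar R|)$. So (5) gives
$$g_x\ge\mathbf 1[a_x\ge\chi]-\mathrm{err}_x,\qquad \mathrm{err}_x\geq 0,\qquad\sum_x\mathrm{err}_x=O(\chi|\bar R|).\tag{6}$$

Set $\Delta=\mathcal I/y+C\chi|\bar R|$ and $\mathcal O=\{x\notin U:m_x\ge0.99\}$. Equation (4) can be written
$$\mathcal I/y=\sum_x(g_x-a_x)+\sum_R(|m_x|-m_x).$$
By (6), the first sum is at least $\sum a_x(1-a_x)-O(\chi|\bar R|)$. By concavity, $\sum a_x(1-a_x)\ge\sum u_x(1-u_x)$. This proves the first of the bounds
$$\sum_{x\notin U}|m_x-\mathbf 1_{\mathcal O}(x)|\lesssim\Delta,\qquad\sum_x|g_x-\mathbf 1_{\mathcal O}(x)|\lesssim\Delta.\tag{7}$$
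For the second, (4) now gives $\sum(g_x-\mathbf 1_{\mathcal O})\lesssim\Delta$, so it suffices to bound $\sum_{\mathcal O}(1-g_x)_+$. Where $a_x\ge\chi$, use (6). At the other sites of $\mathcal O$, (5) gives $g_x-a_x\ge1/2$, so there are $O(\Delta)$ of them. Thus (7) holds for each choice of $b$, with the same $\mathcal O$.

*(iv) Interfaces.* Let $\mathsf q$ be a dyadic cube of side $r\le r_0$, and $\hat{\mathsf q}$ its enlargement by a large constant factor. Call $\mathsf q$ *quiet* if $\sum_{\hat{\mathsf q}}|g_x-\mathbf 1_{\mathcal O}|\le\eta r^d$ for every $b$, where $\eta$ is a small constant. All but $O(\Delta/r^d)$ cubes are quiet. For a quiet cube, the defects $\hat\zeta$ in $\hat{\mathsf q}$ have entropy
$$H(\hat\zeta)\le\sum_{\hat{\mathsf q}}(\beta p_x+y)\lesssim\beta yr^d .$$

Let $v_b=e_d-b$, let $0\le s\le Cr$, and let $x$ be within $Cr$ of $\mathsf q$. Iterating the plaquette relation expresses $\sigma_{x+sv_b}$ through $\hat\zeta$ and the spins at $x+\sum_{j\le s}(b_j-b)$, with $b_j\in B$. The site $x$ occurs exactly once, and all the others precede it in its row.

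Suppose $x+sv_b\in\mathcal O$ and $g_x\le1/2$. Given the earlier spins in its row, $\sigma_x$ has entropy at least $2\alpha_x\ln2>0.08$, by (5). Given also $\hat\zeta$, its entropy is at most $H(\sigma_{x+sv_b})<0.04$. By the chain rule for mutual information, each row contains at most $25H(\hat\zeta)$ such sites. Summing over $O(r)$ rows and using $\beta yr\lesssim1/\beta$, we get
$$|\{x\text{ within }Cr\text{ of }\mathsf q:\ x\notin\mathcal O,\ x+sv_b\in\mathcal O\}|\le3\eta r^d.\tag{8}$$

The vectors $v_0,v_{e_1},\dots,v_{e_{d-1}}$ form a lattice basis. Let $v^*$ be a large fixed multiple of their sum. Every lattice vector within $2r$ of $rv^*$ is a nonnegative combination of them, so (8) holds for such displacements with $3d\eta$ in place of $3\eta$.

Write $\varrho$ for the density of $\mathcal O$ in a cube. Let $\mathsf q'=\mathsf q+r(v^*+e)$, with $e\in\{0,e_1,\dots,e_d\}$. Counting pairs of sites gives
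$$(1-\varrho_{\mathsf q})\varrho_{\mathsf q'}\le3d\,2^d\eta<\varrho_*^2,\qquad\varrho_*=2^{-d-1}.$$
So translation by $r(v^*+e)$ maps the finite set of cubes $\{\varrho\le1-\varrho_*\}$ into its subset $\{\varrho<\varrho_*\}$, with $O(\Delta/r^d)$ exceptions. Comparing cardinalities has two consequences:

- only $O(\Delta/r^d)$ cubes have $\varrho\in[\varrho_*,1-\varrho_*]$;
- the set $\{\varrho<1/2\}$ changes by $O(\Delta/r^d)$ cubes under each of these translations, and so has $O(\Delta/r^d)$ boundary faces.

Let $\mathcal O'$ be the union of the $r_0$-cubes with $\varrho\ge1/2$. Every site of $\mathcal O\triangle\mathcal O'$ lies in a cube of intermediate density at one of $O(\beta)$ scales. Hence $\sum_R|m_x-\mathbf 1_{\mathcal O'}|\lesssim\beta\Delta$.

For $Q\in\Gamma$ we have $\sum_{Q^*}|m_x-i|\ge tL^d$ for both $i=0,1$, since the block magnetisations are fixed. So either $\sum_{Q^*}|m_x-\mathbf 1_{\mathcal O'}|\ge tL^d/2$, or both $\mathcal O'$ and its complement have at least $tL^d/2$ sites in $Q^*$. In the latter case $Q^*$ contains $\gtrsim t^{1-1/d}(L/r_0)^{d-1}$ boundary faces. Therefore
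$$\Delta\gtrsim\#\Gamma\,\min\big(tL^d/\beta,\ r_0t^{1-1/d}L^{d-1}\big).\qquad∎$$

Apply Lemma 2 with $R$ the whole system, paying $\beta$ for each negative $\xi_n$. With $\Gamma=\emptyset$ it gives $f(y)\le\delta^9y$. Also $f(0)=0$ and $f'\le1$, while (2) and the all-plus configuration give $f\ge\max(0,h-y-\beta c_0)$. Hence
$$|f(h)-(h-y)_+|\le\delta^9y\qquad(h\ge0).$$
By convexity, $0\le f'\le\delta$ for $0<h<y(1-2\delta^8)$, and $f'\ge1-\delta$ for $h>y(1+2\delta^8)$.

Next take $t=\delta^3$ and sum over the at most $2^{\mathcal N}$ choices of $\Gamma$. For $|h-y|\le3\delta^8y$ this gives
$$\text{w.h.p., at most }\delta^3\mathcal N\text{ blocks have }\iota\ge\delta^3.\tag{9}$$

*Pure phases in arbitrary regions.* Let $h_0,h_1$ be points of differentiability of $f$ within $3\delta^8y$ of $y$, with $f'(h_0)\le\delta$ and $f'(h_1)\ge1-\delta$. For a union of blocks $V$, evaluate $Z^0(V)$ at $h_0$. Define
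$$Z^1(V)=\sum e^{h_1M_V}\prod_{n+F\subseteq V}(w_n/2),$$
summed over $\sigma_V$ equal to $+1$ at the sites adjacent to $V^c$. Put
$$G_i(V)=\mathbb E[\ln Z(h_i)\mid\xi_n:n+F\subseteq V]-\mathbb E\ln Z(h_i).$$
Let $\partial V$ be the blocks $Q$ for which $Q^*$ meets both $V$ and $V^c$.

**Lemma 3.** *For every $V$, every $\xi$ and $i=0,1$,*
$$\ln Z^i(V)\le f(h_i)|V|+G_i(V)+o(\kappa)\#\partial V .$$

*Proof.* Let $f_N=N^{-d}\,\mathbb E\ln Z(h_i)$, so $|f_N|L^d=o(\kappa)$ for large $N$. We first show, for every deterministic union of blocks $W$,
$$\mathbb E\ln Z^i(W)\ge f_N|W|-o(\kappa)\#\partial W.\tag{10}$$
Use the Gibbs variational principle, with a marginal of the torus measure at $h_i$ as trial state. All entropies are conditional on $\xi$. The averaged law is translation invariant, with magnetisation within $2\delta$ of $i$.

For $i=1$, take the marginal on the unfrozen sites $W^\circ$. Shearer's inequality [18], applied to the translates of $W^\circ$, gives
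$$H(\sigma_{W^\circ})\ge|W^\circ|H(\sigma)/N^d .$$
Plaquettes inside $W^\circ$ have their bulk mean, which is negative, and there are at most $|W^\circ|$ of them. Each remaining plaquette costs $O(y+\beta\delta)$. This gives (10).

For $i=0$, reveal all blocks in a uniformly random order. For $Q\subset W$, let $A$ be the union of the earlier blocks of $W$. Define
$$\Phi_W(Q)=H(\sigma_Q|\sigma_A)-L^d\ln2+\mathbb E\Big\langle h_0M_Q+\sum\ln w_n\Big\rangle,$$
where the sum is over plaquettes that meet $Q$ and lie in $Q\cup A$. Then $\mathbb E\ln Z^0(W)\ge\sum_Q\Phi_W(Q)$. For $W=\mathbb T$ equality holds, so by symmetry $\Phi_{\mathbb T}(Q)$ averages to $f_NL^d$. If $Q^*\subseteq W$, then $\Phi_W(Q)\ge\Phi_{\mathbb T}(Q)$, because conditioning lowers entropy.

For the other blocks put $Y=Q^*\setminus A$. For a set $K$, define
$$\Psi(K)=H(\sigma_K|\sigma_{K^c})-|K|\ln2+\mathbb E\Big\langle\sum_{n+F\text{ meets }K}\ln w_n\Big\rangle .$$
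The Gibbs property and the lower bound of Lemma 1 give $\Psi(Y)+h_0\mathbb E\langle M_Y\rangle\ge-o(\kappa)$. The variational principle and the zero-field bound give $\Psi(Y\setminus Q)\le o(\kappa)$. The field terms are $O(y\delta L^d)$. Subtracting, and using $A\subseteq Y^c$, we obtain $\Phi_W(Q)\ge-o(\kappa)$. This proves (10).

Now glue $V$ to its complement. For $i=0$, take $W=\mathbb T\setminus(V\cup\partial V)$ and sum out the blocks in between by Lemma 1. This gives
$$\ln Z(h_0)\ge\ln Z^0(V)+\ln Z^0(W)-o(\kappa)\#\partial V .$$
For $i=1$, take $W=V^c$ and freeze both boundary layers. The same inequality holds for $Z^1$, with an error of mean $O((y+\beta c_0)L^{d-1})\#\partial V$ from the straddling plaquettes. In both cases, average over the disorder not contained in $V$ and apply (10). ∎

*The disorder.* For $n=1,2,4,\dots$, put $k_n=\delta^3n^{-d}\mathcal N$. The *span* of a set of blocks is the side, in blocks, of the smallest cube containing it. An *$n$-partition* is a partition $(\Gamma,V_0,V_1)$ of the blocks such that $V_0$ and $V_1$ are not adjacent and every component of $\Gamma$ has span at least $n$. Let $\Gamma_j$ be the blocks within distance $j$ of $\Gamma$.

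**Lemma 4.** *Fix $n$. For $k\ge k_n$, there are $e^{O(\beta k)}$ $n$-partitions with $\#\Gamma\le k$. If $d\ge3$, then w.h.p., for all such $k$ and partitions, the quantities $G_0(V_0)$, $G_1(V_1)$ and $\beta|\{x\in\Gamma_3:\xi_x=-1\}|$ are at most $o(\kappa)k$. The constants do not depend on $n$.*

*Proof.* Let $V$ be $V_0$, $V_1$ or $\Gamma_3$. It has $O(k)$ boundary faces, all inside $\Gamma_4$. For dyadic $r$, let $V^r$ be the union of the dyadic cubes of $r^d$ blocks in which $V$ has a majority. By isoperimetry, $\#(V\triangle V^r)=O(rk)$, and $V^r$ has $O(kr^{1-d})$ boundary faces at scale $r$.

We claim that $V^r$ takes at most $2\exp(C\beta kr^{1-d}\ln2r)$ values. If $r^d\ge n$, this is the binomial bound for choosing the faces, since $\ln(\mathcal N/k)\lesssim\beta\ln2n$.

Otherwise, note that for $r'\le n$ the set $\Gamma_4$ meets only $O(k/r')$ cubes of side $r'$, because its components are long. List these cubes for $r'=n$, at entropy cost $O(\beta kn^{-1}\ln2n)$. Refine the list down to $r'=r^d$, at cost $O(k/r')$ per step. Each face of $V^r$ touches a listed cube, and so costs $O(\ln2r)$ more. This proves the claim, and $r=1$ gives the count of partitions.

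Reversing one $\xi_x$ changes $\ln Z$ by at most $\beta$. By Azuma's inequality, $G_i(V)-G_i(V')$ is therefore subgaussian, with variance parameter $O(\beta^2L^d\,\#(V\triangle V'))$. The same holds for the centred version of the third quantity, whose mean is $O(\beta c_0L^dk)$.

Telescope along $V^1,V^2,V^4,\dots$, ending at $\emptyset$ or $\mathbb T$, and take a union bound at each step. W.h.p. the total is at most
$$C\beta^{3/2}L^{d/2}\,k\sum_{r\text{ dyadic}}\sqrt{r^{2-d}\ln2r}+o(\mathcal N).$$
For $d\ge3$ the series converges, and $\beta^{3/2}L^{d/2}=o(\kappa)$. ∎

When $T_0=0$ these three quantities vanish in every dimension.

*Proof of Theorem 1.* Suppose that $\delta<f'<1-\delta$ on a nonempty open interval. Choose a point of differentiability $h$ in it. Choose $h_0<h<h_1$ as above, just outside the maximal such interval, so that
$$\frac{f(h)-f(h_0)}{h-h_0}\ge\frac\delta2,\qquad\frac{f(h_1)-f(h)}{h_1-h}\le1-\frac\delta2.\tag{11}$$
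We derive a contradiction by showing that the state at $h$ is a mixture of two phases with too few interfaces.

Call $Q$ *bad* if $\iota(Q)\ge\delta_1$. Otherwise give it the label $i$ that attains $\iota(Q)$. Adjacent labelled blocks have the same label. The exterior boundary of a finite connected set of blocks is connected [19]. So we can give each bad component of span less than $n$, and everything it encloses, the label of its exterior boundary.

This produces an $n$-partition $(\Gamma,V_0,V_1)$. Blocks adjacent to $\Gamma$ keep their labels, so every block of $\Gamma_2\cap V_i$ has magnetisation density within $\delta_1$ of $i$. With $V_i'=V_i\setminus\Gamma_2$, let $\mathcal A_n$ be the event
$$|V_1'|\ge\tfrac\delta2N^d,\qquad M_{V_1'}\ge(1-\tfrac\delta4)|V_1'|,\qquad M_{V_0'}\le\tfrac\delta4|V_0'| .$$

We bound the contribution to $Z(h)$ of configurations in $\mathcal A_n$ with a given partition. Put $k=\max(\#\Gamma,k_n)$, and assume the conclusion of Lemma 4. First replace $h$ by $h_i$ on $V_i'$. On $\mathcal A_n$ the resulting correction to the logarithm is at most
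$$\Lambda=-(h_1-h)(1-\tfrac\delta4)|V_1'|+(h-h_0)\tfrac\delta4|V_0'| .$$
On $\Gamma_2$ we may switch freely between $h,h_0,h_1$ and $y$, at cost $o(\kappa)k$.

Next we cut near $\Gamma$.

- One of the shells $\{x\in V_1:\operatorname{dist}(x,\Gamma_1)=j\}$, with $1\le j\le L$, has $O(\delta_1L^{d-1}k)$ negative spins. Set them to $+1$. The change in weight and the number of preimages together cost $O(\beta\delta_1L^{d-1}k)$.
- One of the walls $\Pi=\{x\in V_0:j\ell<\operatorname{dist}(x,\Gamma_1)\le(j+1)\ell\}$, with $0\le j<L/\ell$, has $M_\Pi\le C\delta_1\ell L^{d-1}k$. Remove the field from it. It is a disjoint union of $O(k)$ plates, which we sum out by Lemma 1.

Both operations cost $o(\kappa)k$. Keep only the constraint that the blocks of $\Gamma$ are bad. The sum now factorises into an inner region $R\supseteq\Gamma_1$ and outer parts of $V_0$ and $V_1$. Up to errors $o(\kappa)k$, the three factors are bounded as follows.

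- The outer part of $V_1$ contributes at most $Z^1(V_1)$, by extending its configurations with $+1$.
- The outer part of $V_0$ contributes at most $Z^0(V_0)$, by Lemma 1 and (2).
- In the inner factor, set $\xi=1$ and the field to $y$. Reattach the wall and the outer part of $V_0$, with $\xi=1$ and zero field, and call their union $U$. Reattach the rest of $V_1$, frozen to $+1$, with $\xi=1$ and field $y$. By Lemma 1, (2) and $(1-c)e^y=1$, these additions change the logarithm by $o(\kappa)k$. The result is the sum in Lemma 2 with $t=\delta_1$, so it is at most $e^{-\kappa\#\Gamma}$.

The logarithm of the contribution is thus at most
$$\ln Z^0(V_0)+\ln Z^1(V_1)+\Lambda-\kappa\#\Gamma+o(\kappa)k .$$
By Lemmas 3 and 4 and by (11), this is at most
$$[f(h)-c_*]N^d-\kappa\#\Gamma+o(\kappa)k,\qquad c_*=\delta^2(h_1-h)/8>0 .$$
Now sum over partitions, using Lemma 4, and divide by $Z(h)$. We reach two conclusions:

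(a) For every $n$, the probability that $\mathcal A_n$ holds and $\#\Gamma>k_n$ tends to zero.

(b) If $n$ is so large that $\kappa\delta^3n^{-d}L^{-d}<c_*$, the probability of $\mathcal A_n$ tends to zero.

However, $\mathcal A_n$ holds w.h.p. for every $n$, by induction. Suppose it does for all smaller dyadic $n'$. By (a), there are at most $k_{n'}/n'$ bad components with span in $[n',2n')$, and each covers or encloses at most $(2n')^d$ blocks. So only $O(\delta^3\mathcal N)$ blocks are relabelled in forming the $n$-partition. With (9), this gives
$$|\Gamma_2|=O(\delta^3N^d),\qquad M_{V_i'}=i|V_i'|+O(\delta^3N^d).$$
Since $f$ is differentiable at $h$, $M_{\mathbb T}/N^d$ converges in probability to $f'(h)\in(\delta,1-\delta)$. Hence both $V_i'$ have at least $\delta N^d/2$ sites, and $\mathcal A_n$ follows. The case $n=1$ needs no relabelling.

This contradicts (b). So $f'$ jumps across $(\delta,1-\delta)$ at a single point, which lies within $2\delta^8y$ of $y$. ∎

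*Proof of Theorem 2.* For a finite set $A$ of plaquettes, consider $\mathbb E[\ln Z(h')|\xi_A]-\mathbb E\ln Z(h')$. Along subsequences, let $N\to\infty$ and then $h'\to h^\pm$ through points of differentiability. Let $G(A)$ be the difference of the two limits.

In the orthonormal product basis, $G(A)=\sum_{\emptyset\ne I\subseteq A}\hat G_I\psi_I$. The coefficients are translation invariant, and $\sum_{I\ni0}\hat G_I^2\le C\beta^2$.

Let $A$ be a square of side $r$. Truncate to sets $I$ of bounded diameter and apply the central limit theorem for finitely dependent fields. This shows that $G(A)/r$ converges to a Gaussian of variance $\sum_{I\ni0}\hat G_I^2/|I|$. But cutting the plaquettes around $A$ shows that $|G(A)|\le C\beta r$. Hence $G\equiv0$.

Reversing the three signs $\xi_n$ around the origin is equivalent to reversing the field there. It changes $\ln Z$ by
$$\ln\langle e^{-2h'\sigma_0}\rangle=-2h'\langle\sigma_0\rangle+\omega,\qquad0\le\omega\le2h'^2,$$
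by Jensen's and Hoeffding's inequalities. Since $0<c_0<1$ and $G\equiv0$, the mean of this change is the same in both limits. Therefore $2h[f'(h^+)-f'(h^-)]\le2h^2$. ∎
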